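\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ga}{\alpha}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\toric}{\mathcal{V}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spin}{\mathit{Spin}}
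\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newcommand{\espr}{\widetilde{\mathcal{M}}_e}

\title[Pavings of Extended Springer Fibers]{Orbifold Pavings of Extended Springer Fibers Beyond Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=4pt \baselineskip=14pt

\begin{abstract}
Graham, Precup and Russell showed that the extended Springer fibers of $SL_n$ are paved by quotients of affine spaces by finite groups. We construct such pavings for Levi-regular nilpotent elements in all types, and for all nilpotent elements for $Sp_{2n}$, $SO_{2n}$, $E_6$, and $\Spin_N$ with $N\le 13$. Our pavings respect the orbits of the Jacobson--Morozov parabolic, and we determine exactly which simply connected simple groups with nontrivial center always admit pavings of this kind. We also show that the type $A$ theorem is false in general: for every $N\geq 14$ other than $16$, $17$ and $21$, some extended Springer fiber of $\Spin_N$ has no orbifold paving whatsoever.
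\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a complex semisimple group with center $Z$ and nilpotent cone $\cn$. The extended Springer resolution
\[
\psi:\tilde{\cm}\to\tilde{\cn}\to\cn,
\]
defined by Graham in \cite{Graham}, is the composition of a branched $Z$-cover with the Springer resolution. For simply connected $G$, Graham, Precup and Russell proved that the direct image of the constant sheaf under $\psi$ is a sum of Lusztig sheaves, one for each character of $Z$. They did this first in type $A$ \cite{GPR1}, and recently in all types \cite{GPR3}. The cohomology of the extended Springer fiber $\espr=\psi^{-1}(e)$ therefore computes the stalks of these sheaves.

For $G=SL_n$, the main theorem of \cite{GPR2} states that $\espr$ has an \textit{orbifold paving}, that is, a paving by quotients of affine spaces by finite groups, and that $Z$ permutes the cells. We know of no such result in other types. It is natural to expect one, since ordinary Springer fibers of classical groups are paved by affines \cite{Spaltenstein, DLP}. This paper determines how far that expectation is correct.

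To state the results, let $P$ be the Jacobson--Morozov parabolic subgroup of $e$. The method of De Concini, Lusztig and Procesi \cite{DLP} begins by cutting the Springer fiber along the $P$-orbits on the flag variety. Accordingly, we call a paving of $\espr$ \textit{compatible} if each cell lies over a single $P$-orbit. We call it \textit{$Z$-stable} if $Z$ permutes the cells.

\begin{THMA}[See Section~\ref{sec.paving}]
The extended Springer fiber $\espr$ has a compatible orbifold paving in each of the following cases.
\begin{enumerate}
\item $G$ is arbitrary, and $e$ is regular in a Levi subalgebra.
\item $G$ is $Sp_{2n}$ or $SO_{2n}$, and $e$ is arbitrary.
\item $G$ is $\Spin_N$ with $N\le 13$ or is simply connected of type $E_6$, and $e$ is arbitrary.
\end{enumerate}
The paving is $Z$-stable, except possibly for $\Spin_8$, $\Spin_{12}$ and $E_6$ in \textup{(3)}. For $Sp_{2n}$ the cells are affine spaces.
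\end{THMA}

In case (1) we index the cells explicitly and describe the $Z$-action on them (Theorem~\ref{thm.levi}). For $SL_n$ this recovers the theorem of \cite{GPR2} just quoted. Our second theorem shows that the list of simply connected groups above is complete.

\begin{THMB}[See Section~\ref{sec.obstructions}]
Let $G$ be simple and simply connected, with $Z\neq 1$.
\begin{enumerate}
\item Every $\espr$ has a compatible orbifold paving if and only if $G$ is $SL_n$, $Sp_{2n}$, $E_6$, or $\Spin_N$ with $N\le 13$.
\item Every $\espr$ has a $Z$-stable compatible orbifold paving if and only if $G$ is in this list and is not $\Spin_8$, $\Spin_{12}$ or $E_6$.
\item If $G=\Spin_N$ with $N\geq 14$ and $N\neq 16,17,21$, then some $\espr$ has no orbifold paving, compatible or not.
\end{enumerate}
\end{THMB}

The obstruction in (3) is an elliptic curve. We find a component of $\espr$ which maps to $\PP^1$ with four double fibers, and a dense orbifold cell in it would produce a nonconstant rational map from affine space to the double cover branched at those four points. For the four groups $\Spin_{16}$, $\Spin_{17}$, $\Spin_{21}$ and $E_7$, we do not decide whether incompatible pavings exist. When $Z=1$ the extended fibers are the ordinary Springer fibers, about which we claim nothing new. Finally, Proposition~\ref{prop.typeA} shows that ``orbifold paving'' cannot be strengthened to ``affine paving,'' even in type $A$.

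The paper is arranged as follows. Section~\ref{sec.notation} fixes notation. Section~\ref{sec.cells} gives a criterion for an affine cell to lift to orbifold cells, and combines it with the decomposition of \cite{DLP}. Theorems A and B are proved in Sections~\ref{sec.paving} and~\ref{sec.obstructions}.

\section{Background and notation}\label{sec.notation}

All varieties are complex, and fibers and preimages have their reduced structure. Fix a Borel subgroup $B=TU$ of the connected semisimple group $G$, with simple roots $\Delta$, positive roots $\Phi^+$, root vectors $E_\ga$ and Weyl group $W$. Simple roots are numbered as in Bourbaki. We write $\cb=G/B$, and $\cb_e=\{gB\mid g^{-1}\cdot e\in\fu\}$ for the Springer fiber of $e\in\cn$. For standard facts on nilpotent orbits we refer to \cite{CM}.

\subsection{The extended Springer resolution}
Let $\toric$ be the affine toric variety whose coordinate ring is spanned by the characters of $T$ in the real cone generated by $\Delta$. The functions $x_\ga$ corresponding to the simple roots identify $\toric/Z$ with $\toric_{ad}=\fu/[\fu,\fu]$. By definition,
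\[
\tilde{\cm}=G\times^B(\toric\times_{\toric_{ad}}\fu).
\]
Each $\chi\in\hat Z$ is the restriction of a unique character $\sum_\ga m_{\chi,\ga}\ga$ of $T$ with $0\le m_{\chi,\ga}<1$. Let $v_\chi=\prod x_\ga^{m_{\chi,\ga}}$ be the corresponding function on $\toric$, and let $\Delta_\chi=\{\ga\mid m_{\chi,\ga}\ne0\}$. The $v_\chi$ form a basis of $\C[\toric]$ over $\C[\toric_{ad}]$. For $\chi\neq1$, the indices of the roots in $\Delta_\chi$ are as follows (cf.~\cite[Table 1]{GPR3}).
\[
\begin{array}{c|l}
A_{n-1} & \text{the $i$ not divisible by the order of $\chi$}\\
B_n & \text{the odd $i$}\\
C_n & \{n\}\\
D_n,\ n\text{ odd} & \{n-1,n\}\ \text{ or }\ \{1,3,\dots,n-2,n-1,n\}\\
D_n,\ n\text{ even} & \{n-1,n\},\ \{1,3,\dots,n-3,n-1\}\ \text{ or }\ \{1,3,\dots,n-3,n\}\\
E_6 & \{1,3,5,6\},\ \text{ with $v_\chi^3=x_1x_3^2x_5x_6^2$ or $x_1^2x_3x_5^2x_6$}\\
E_7 & \{2,5,7\}
\end{array}
\]
In type $D_n$, the set $\{n-1,n\}$ belongs to the character that descends to $SO_{2n}$.

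The coefficient of $E_\ga$ in $g^{-1}\cdot e$ defines a section of a line bundle on $\cb_e$, which we also denote by $x_\ga$. For $Y\subseteq\cb_e$, let $\tilde Y$ be its preimage in $\espr$, so $Y=\tilde Y/Z$. A trivialization of the $T$-bundle $G/U\to G/B$ over $Y$ turns the $x_\ga$ into a map $Y\to\toric_{ad}$, and then $\tilde Y$ is the reduced scheme of $Y\times_{\toric_{ad}}\toric$. In particular, $z\in Z$ fixes the points lying over $y\in\cb_e$ if and only if
\begin{equation}\label{e.fixed}
\prod_{\ga\in\Delta_\chi}x_\ga(y)=0\quad\text{for all $\chi$ with }\chi(z)\neq1.
\end{equation}

\subsection{Pavings}
An \textit{orbifold cell} is a variety $\C^k/\Gamma$ with $\Gamma$ finite. An \textit{orbifold paving} is a finite partition into locally closed orbifold cells, ordered so that the union of each initial segment is closed. In our constructions $\Gamma$ acts diagonally. In our nonexistence results, any algebraic action is allowed.

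We use the following facts on actions of finite groups on complex varieties \cite[Chapter III]{Bredon}. A quotient of a $\Z$-acyclic variety is $\Z$-acyclic. The fixed set of a $p$-group on an $\F_p$-acyclic variety is $\F_p$-acyclic, and in particular nonempty. The sum of the mod $2$ Betti numbers of the fixed set of an involution is at most that of the ambient variety.

\section{Adapted cells}\label{sec.cells}

\subsection{Lifting affine cells}
The next definition isolates the property of the type $A$ cells that is used in \cite{GPR2}, and Lemma~\ref{lem.lift} extends the toric computation of that paper to all types.

\begin{Def}
Let $A\subseteq\Delta$. A locally closed subvariety $C\cong\C^k$ of $\cb_e$ is \textit{$A$-adapted} if it has a system of coordinates such that each $x_\ga|_C$ with $\ga\in A$ is zero, nowhere zero, or a coordinate, and no coordinate occurs twice.
\end{Def}

\begin{Lem}\label{lem.lift}
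Let $C\cong \C^k$ be locally closed in $\cb_e$. Let $\Xi$ be the group of those $\chi\in\hat Z$ for which no $x_\ga$ with $\ga\in\Delta_\chi$ vanishes identically on $C$. Suppose that $C$ is $A$-adapted for $A=\bigcup_{\chi\in\Xi}\Delta_\chi$. Write $A=I\sqcup J$, where $x_\ga$ is a coordinate for $\ga\in I$ and is nowhere zero for $\ga\in J$. Then the connected components of $\tilde C$ are orbifold cells, and they are affine spaces if $|I|\le1$. The group $Z$ permutes them transitively, with stabilizer $\bigcap_{\Delta_\chi\subseteq J}\ker\chi$.
\end{Lem}

\begin{proof}
Trivialize the $T$-bundle so that $x_\ga=1$ for $\ga\in J$. In the ring $\bigoplus_\chi\C[C]v_\chi$, the summands with $\chi\notin\Xi$ form a nilpotent ideal. Let $d=|Z|$, and let $\hat C\cong\C^k$ be obtained from $C$ by adjoining $z_\ga=x_\ga^{1/d}$ for $\ga\in I$. The assignment
\[
v_\chi\mapsto\chi\otimes\prod_{\ga\in I}z_\ga^{dm_{\chi,\ga}}\qquad(\chi\in\Xi)
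\]
identifies the quotient by this ideal with the ring of $\mu_d^I$-invariants in $\C[\Xi]\otimes\C[\hat C]$. Here $(\zeta_\ga)\in\mu_d^I$ multiplies $z_\ga$ by $\zeta_\ga$ and $\chi$ by $\prod\zeta_\ga^{-dm_{\chi,\ga}}$. This ring is reduced, so
\[
\tilde C=(\hat\Xi\times\hat C)/\mu_d^I,
\]
with $Z$ acting through its quotient $\hat\Xi$. Each component is the quotient of $\hat C$ by a subgroup of $\mu_d^I$. The set of components is the dual group of $\{\chi\in\Xi\mid\Delta_\chi\cap I=\emptyset\}$.
\end{proof}

We call a family of sections on a smooth variety \textit{transversal} if, at each point, those which vanish there have linearly independent differentials.

\begin{Lem}\label{lem.BB}
Let $\C^*$ act on $\cb_e$ through a cocharacter of $G$ for which $e$ is an eigenvector. Let $\cw\subseteq\cb_e$ be a smooth stable subvariety on which the $x_\ga$, $\ga\in A$, are transversal. Let $X$ be a component of $\cw^{\C^*}$, and $\rho:Y\to X$ its attracting set in $\cw$. For any morphism $C\to X$ with $C$ affine, $Y\times_XC$ is a vector bundle over $C$ in such a way that each $x_\ga$, $\ga\in A$, is zero, is pulled back from $C$, or is linear on the fibers. Those of the last kind are linearly independent on each fiber. In particular, if $C\subseteq X$ is an $A$-adapted cell, then so is $\rho^{-1}(C)$.
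\end{Lem}

\begin{proof}
By \cite{BB}, the coordinate ring $\mathcal R$ of $Y\times_XC$ is nonnegatively graded, $\mathcal R_0=\C[C]$, and $\mathcal R$ is locally a polynomial ring over $\mathcal R_0$ on homogeneous generators. A graded invertible $\mathcal R$-module is extended from $\mathcal R_0$. Hence $x_\ga$ amounts to a map from an invertible $\mathcal R_0$-module to some $\mathcal R_\delta$. It is zero if $\delta<0$, and is pulled back from $C$ if $\delta=0$.

The $x_\ga$ with $\delta>0$ vanish on $X$, and their differentials there are independent weight vectors of positive degree. They therefore span a graded subbundle of $\mathcal R_+/\mathcal R_+^2$. Choose a graded complement and lift it to $\mathcal R_+$. Together with these $x_\ga$, the lift gives an isomorphism $\operatorname{Sym}(\mathcal R_+/\mathcal R_+^2)\to\mathcal R$ with the required properties. The last statement follows because vector bundles on affine space are trivial.
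\end{proof}

\subsection{Pieces of the Springer fiber}\label{ss.pieces}
A rational cocharacter $\nu$ of $G$, viewed as an element of $\fg$, gives a grading $\fg=\bigoplus_{j\in\QQ}\fg_j$ and connected subgroups $G_0\subseteq P_\nu$ with Lie algebras $\fg_0\subseteq\fg_{\geq0}$. Let $(e,h,f)$ be a standard triple, so that $P=P_{h/2}$. We use two choices of $\nu$.
\begin{itemize}
\item The \textit{Dynkin grading} is $\nu=h/2$.
\item A \textit{generic grading} is $\nu=h/2+\sigma$, where $\sigma$ is a small generic rational cocharacter of a maximal torus of the centralizer of the triple. Then $e$ is distinguished in the Lie algebra of the Levi subgroup $M=Z_G(\sigma)$, and $\fg_0,\fg_1\subseteq\fm$.
\end{itemize}
In both cases $e\in\fg_1$ and $P_\nu\subseteq P$, and $\mathfrak{sl}_2$-theory gives $[\fg_j,e]=\fg_{j+1}$ for $j\ge0$.

A \textit{piece} is a nonempty intersection $Y$ of $\cb_e$ with a $P_\nu$-orbit. Its \textit{base} is the projective variety $X=Y^\nu$, and all of $Y$ is attracted to $X$. Write the orbit as $P_\nu gB/B$ with $g^{-1}\cdot\nu\in\ft$. The \textit{degrees} of $Y$ are the numbers $d_\ga=\ga(g^{-1}\cdot\nu)$ for $\ga\in\Delta$. The following is the smoothness argument of \cite{DLP}, with the sections $x_\ga$ taken into account.

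\begin{Prop}\label{prop.pieces}
Let $Y$ be a piece with base $X$.
\begin{enumerate}
\item $Y$ is smooth, the $x_\ga$ with $d_\ga<1$ vanish on $Y$, and the others are transversal. The variety $\tilde Y$ is normal.
\item $X$ is smooth, the $x_\ga$ with $d_\ga\neq1$ vanish on $X$, and the others are transversal. This part holds for any $\nu$ such that $e\in\fg_1=[\fg_0,e]$.
\item The $T$-bundle on $Y$ and the $x_\ga$ with $d_\ga=1$ are pulled back from $X$.
\item If $e$ is even and $\nu=h/2$, then $Y$ has pure dimension $\dim G_0/B_0=\dim\cb_e$, where $B_0$ is a Borel subgroup of $G_0$.
\end{enumerate}
\end{Prop}

\begin{proof}
After conjugating $e$ and $\nu$, we may assume that $\nu\in\ft$ and that the orbit is $P_\nu B/B$. Then $Y$ is the quotient of $\{g\in P_\nu\mid g^{-1}\cdot e\in\fu\}$ by $P_\nu\cap B$. The map $g\mapsto g^{-1}\cdot e$ from this variety to $\fu\cap\fg_{\geq1}$ is smooth, and the $x_\ga$ with $d_\ga\geq1$ are among the coordinates on the target. The preimage in $\toric$ of a coordinate subspace of $\toric_{ad}$ is a $T$-orbit closure, and so is normal. This proves (1). The same argument with $G_0$ and $\fu\cap\fg_1$ proves (2).

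The map $Y\to X$ is induced by the projection $P_\nu\to G_0$, which does not change the degree one part of $g^{-1}\cdot e$. This gives (3). Finally,
\[
\dim Y=\dim\fg_{\geq0}/(\fg_{\geq0}\cap\mathfrak b)-\dim\fg_{\geq1}/(\fg_{\geq1}\cap\mathfrak b).
\]
In case (4) this equals $\dim G_0/B_0$ for every piece.
\end{proof}

We call $\ga\in\Delta$ \textit{active} on $Y$ if it belongs to some $\Delta_\chi$ all of whose elements have degree at least $1$.

\begin{Cor}\label{cor.criterion}
Let $A$ be the set of active roots of degree $1$. If $X$ is paved by $A$-adapted cells, then $\tilde Y$ has a $Z$-stable orbifold paving.
\end{Cor}

\begin{proof}
The other active sections vanish on $X$. By Lemma~\ref{lem.BB}, the preimages in $Y$ of the cells are adapted to the set of all active roots. Since $x_\ga|_Y=0$ when $d_\ga<1$, Lemma~\ref{lem.lift} applies to them.
\end{proof}

Ordering the $P_\nu$-orbits by dimension, we see that pavings of all the $\tilde Y$ assemble to a compatible paving of $\espr$.

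We will also use the following remark. Let $M$ be the centralizer of a torus $S$ which fixes $e$. Intersecting Borel subgroups with $M$ identifies $\cb_e^S$ with a disjoint union of copies of the Springer fiber of $e$ for $M$. On such a copy, each simple root of $G$ is either a simple root of $M$, in which case the two sections $x_\ga$ agree, or is not a root of $M$, in which case $x_\ga=0$. In particular, bases for a generic grading can be computed inside $M$.

\subsection{Orthogonal groups}\label{ss.words}
Let $\fg=\mathfrak{so}(V)$ have rank $n$. Points of $\cb$ are isotropic flags $F_1\subset\dots\subset F_n$, with $F_n$ in a fixed family in type $D$. For $i<n$, the section $x_i$ is the map $F_{i+1}/F_i\to F_i/F_{i-1}$ induced by $e$. In type $B$ the same holds for $i=n$, with $F_{n+1}=F_n^\perp$. In type $D$, $x_n$ is defined like $x_{n-1}$, using the other maximal isotropic subspace containing $F_{n-1}$.

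Let $V=\bigoplus V_j$ be the grading given by $\nu$. The base of a piece consists of the graded $e$-stable flags for which $F_i/F_{i-1}$ has a prescribed degree $a_i$. We call $(a_1,\dots,a_n)$ the \textit{word} of the piece. Then $d_i=a_i-a_{i+1}$ for $i<n$, while $d_n=a_n$ in type $B$ and $d_n=a_{n-1}+a_n$ in type $D$.

Suppose that all Jordan blocks of $e$ have odd size and that $\nu=h/2$. For $j>0$ we use $e^j$ to regard $V_{-j}$ as a subspace of $V_0$. These subspaces are nested and nondegenerate. For $j\geq 0$ and $E\subseteq V_{-j}$, let $E^{[j]}$ be the annihilator of $E$ in $V_j$. A graded isotropic flag with a given word amounts to a complete flag in each $V_{-j}$, $j>0$, together with an isotropic flag in $V_0$. Stability under $e$ amounts to a set of incidence conditions between these flags, because
\begin{equation}\label{e.rule}
eE^{[j]}\subseteq E'^{\,[j+1]}\iff E'\subseteq E\qquad(E\subseteq V_{-j},\ E'\subseteq V_{-j-1}).
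\end{equation}
If $d_i=1$, the zero set of $x_i$ on the base is given by one further condition of this form.

\section{Orbifold pavings}\label{sec.paving}

The four theorems of this section together prove Theorem A. Unless stated otherwise, we use a generic grading.

\subsection{Levi-regular elements}
For these elements, $\cb_e$ is known to be paved by its intersections with Schubert cells; see \cite{DLP, Precup}. We show that the paving given by a generic grading lifts.

\begin{Thm}\label{thm.levi}
Let $e=\sum_{\beta\in\Delta_M}E_\beta$ with $\Delta_M\subseteq\Delta$, and let $\nu\in\ft$ be a generic grading. For $w$ in the set $W^M=\{w\in W\mid w^{-1}\Delta_M\subseteq\Phi^+\}$, put
\[
k_w=|\{\gamma\in-\Phi^+\mid 0\le(w\gamma)(\nu)<1\}|,\qquad Z_w=\bigcap_{w\Delta_\chi\subseteq\Delta_M}\ker\chi.
\]
Then $\espr$ has a compatible $Z$-stable orbifold paving whose set of cells is the $Z$-set $\bigsqcup_{w\in W^M}Z/Z_w$. The cells indexed by $Z/Z_w$ have dimension $k_w$. Consequently $H^{\mathrm{odd}}(\espr;\C)=0$, and the Poincar\'e polynomial of the $\chi$-isotypic part is
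\[
\sum_k\dim H^{2k}(\espr;\C)_\chi\,t^k=\sum_{w\in W^M,\ w\Delta_\chi\subseteq\Delta_M}t^{k_w}.
\]
\end{Thm}

\begin{proof}
Here $\fg_0=\ft$, so the bases are the points $wB$ with $w\in W^M$. By Lemma~\ref{lem.BB} and the proof of Proposition~\ref{prop.pieces}, the piece over $wB$ is a $\Delta$-adapted cell of dimension $k_w$. On it, $x_\ga$ is nowhere zero exactly when $x_\ga(wB)\ne0$, that is, when $w\ga\in\Delta_M$. Now apply Lemma~\ref{lem.lift}. The classes of the closures of the cells form a basis of homology, which gives the last statement.
\end{proof}

In type $A$, the set $W^M$ is the set of row-strict tableaux of the shape of $e$, and $|Z/Z_w|$ is the maximal divisor of the tableau in the sense of \cite{GPR2}.

\subsection{Symplectic and special orthogonal groups}

\begin{Thm}\label{thm.classical}
If $G$ is $Sp_{2n}$ or $SO_{2n}$, then every $\espr$ has a compatible $Z$-stable orbifold paving. For $Sp_{2n}$ it is an affine paving.
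\end{Thm}

\begin{proof}
Let $V$ be the natural representation. Let $A=\{\ga_n\}$ for $Sp_{2n}$ and $A=\{\ga_{n-1},\ga_n\}$ for $SO_{2n}$. By Corollary~\ref{cor.criterion} and Lemma~\ref{lem.lift}, it suffices to prove the following claim.

\textit{For any rational cocharacter $\nu$ with $e\in\fg_1=[\fg_0,e]$, the variety $\cb_e^\nu$ is paved by $A$-adapted cells.}

We use an induction on $n$ in the spirit of \cite{DLP}. There is nothing to prove if $\cb_e$ is a point.

Suppose first that the centralizer $G_0^e$ has a maximal torus $S\neq1$. Then $M=Z_G(S)$ is a product of general linear groups and a smaller group $G'$ of the same type as $G$, and $\fm_1=[\fm_0,e]$. By the maximality of $S$, the element $e$ has a single Jordan block in each general linear factor. So $(\cb_e^\nu)^S$ is a disjoint union of copies of the corresponding variety for $G'$. On each copy, each $x_\ga$ with $\ga\in A$ is zero, is nowhere zero, or is one of the sections indexed by the set $A$ for $G'$. By induction the copy is paved by $A$-adapted cells. The variety $\cb_e^\nu$ is smooth and projective by Proposition~\ref{prop.pieces}(2), so it is filtered by the attracting sets of a generic cocharacter of $S$. Lemma~\ref{lem.BB}, applied to each component and to the sections which are not identically zero on it, gives the claim.

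Suppose now that $G_0^e$ contains no nontrivial torus. Choose a standard triple with $h\in\fg_0$ and $f\in\fg_{-1}$. Then $\nu-h/2$ is a rational cocharacter of $G_0^e$, so $\nu=h/2$. Hence $G_0^e$ is reductive, and therefore finite. Thus $e$ is distinguished, and $\operatorname{ad}e:\fg_0\to\fg_1$ is bijective. We may assume that $e$ is not regular, so $n\geq3$. The Jordan blocks of $e$ have distinct sizes. So $\ker e$ contains only finitely many homogeneous lines, and the first subspace $F_1$ of the flag is locally constant on $\cb_e^\nu$.

Fix a value $L$ of $F_1$, with stabilizer $Q\subset G$. The variety
\[
\{gQ_0\in G_0/Q_0\mid g^{-1}\cdot e\in\fq_1\}
\]
is finite and nonempty. As in Proposition~\ref{prop.pieces}, its dimension is $\dim\fg_0/\fq_0-\dim\fg_1/\fq_1$. Hence $\dim\fq_0=\dim\fq_1$, and so $[\fq_0,e]=\fq_1$. The hypothesis of the claim therefore passes to $L^\perp/L$. The sections $x_\ga$ with $\ga\in A$ can be computed in $L^\perp/L$, so the claim follows by induction.
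\end{proof}

\subsection{Small spin groups}

\begin{Lem}\label{lem.chain}
Let $C$ be a point or an affine line, and let $p_0,p_{k+1}:C\to\PP^1$ be maps with $p_0$ constant. Suppose that the graphs of these maps are equal, are disjoint, or meet transversally in a single point. Then $C\times(\PP^1)^k$, with coordinates $p_1,\dots,p_k$ on the last $k$ factors, is paved by affine cells adapted to the $k+1$ divisors $p_i=p_{i+1}$.
\end{Lem}

\begin{proof}
Applying a family of projective transformations over $C$, we may assume that $(p_0,p_{k+1})$ is $(\infty,\infty)$, $(\infty,0)$ or $(0,u)$, where $u$ is a coordinate on $C$. Take the product paving coming from $\PP^1=\C\sqcup\{\infty\}$. On a cell, each equation $p_i=p_{i+1}$ holds everywhere, holds nowhere, or is given by the linear form $p_i-p_{i+1}$. These forms are linearly independent.
\end{proof}

The conclusion also holds if $C=\PP^1$ and $p_{k+1}$ is a map of degree two which is unramified over $p_0$. Indeed, we can pave $C$ by one of the two preimages of $p_0$ and its complement.

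\begin{Thm}\label{thm.spin}
If $G=\Spin_N$ with $N\le13$, then every $\espr$ has a compatible orbifold paving. It can be chosen $Z$-stable if $N\ne8,12$.
\end{Thm}

\begin{proof}
The general linear factors of $\fm$ contribute only points to a base $X$. In the orthogonal factor, the Jordan blocks of $e$ have distinct odd sizes. By Theorem~\ref{thm.levi} we may assume that $e$ is not regular there. As $N\le13$, the block sizes are then $(a,b)$ if $N$ is even and $(a,b,1)$ if $N$ is odd, where $a>b\geq3$.

Apply Section~\ref{ss.words} to the orthogonal factor. As $j$ decreases to $1$, the nonzero spaces $V_{-j}$ are first a line $\ell$ and then a plane $\Pi$. A graded flag thus consists of a sequence of points of $\PP(\Pi)$ and an isotropic flag in $V_0$. Put $p_0=\ell$ at the start of this sequence. Some consecutive points are required to be equal on $X$. After identifying these, we are left with $p_0,p_1,\dots,p_k$. We may assume $k\geq1$ whenever the alternative is that $X$ is finite. The zero sets on $X$ of the sections of degree $1$ are among the divisors $p_i=p_{i+1}$ and the conditions relating $p_k$ to the flag in $V_0$.

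\textit{Case 1: $N$ is odd.} The flag in $V_0$ is a point $q$ of the conic of isotropic lines. The map $\pi(q)=q^\perp\cap\Pi$ is a double cover of $\PP(\Pi)$. It is branched at the two isotropic lines of $\Pi$, and so is unramified over $\ell$. The possible conditions are $p_k=\pi(q)$ and the stronger condition $p_k=q$.

If $p_k=q$ is imposed on $X$, then $p_k$ takes two values and Lemma~\ref{lem.chain} applies. Otherwise $X$ is a family of chains from $\ell$ to $\pi(q)$ over the conic. The remark after Lemma~\ref{lem.chain} gives a paving adapted to every divisor except possibly $p_k=q$. That divisor occurs only if $p_k=\pi(q)$ is imposed, and it belongs to the short simple root $\ga_n$. This root can be active only for odd $n$, that is, for $N=11$.

In this remaining situation $b=3$ and $X$ is the conic. The word is either $(3,2,1,0,1)$, or is $(2,1,0,1)$ with a letter close to $0$ inserted somewhere before the last letter. The only other divisor is $p_1=\ell$, which corresponds to adjacent letters $2,1$. In the first word it belongs to $\ga_2$. In the second it can belong only to $\ga_1$ or $\ga_2$, and if it belongs to $\ga_1$ then $d_3<1$. So it is never active. The divisor $p_1=q$ consists of two points, and we pave $X$ by one of them and its complement. In every case Corollary~\ref{cor.criterion} applies.

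\textit{Case 2: $N$ is even.} Now $V_0=\Pi$, and the possible conditions are $p_k=q$ and $p_k=q'$, where $q,q'$ are the two isotropic lines. Lemma~\ref{lem.chain} and Corollary~\ref{cor.criterion} apply unless $X=(\PP^1)^k$ and both conditions define active divisors. Assume that this is so. The two roots have the form $\epsilon_i\pm\epsilon_j$, so they are $\ga_{n-1}$ and $\ga_n$, and the word ends in $1,0$. If no other root is active, we use the product paving in which $q$ is the point at infinity.

Suppose that another root is active. If $N=10$, this forces $d_3\geq1$, so $a_3\geq2$. But here $b=3$ and $p_1=\ell$ is not imposed, so both letters $1$ come after all letters that are at least $2$. Since the second letter $1$ is $a_4$, this is a contradiction.

Thus $N=8$ or $12$, and $\ga_1,\ga_3,\dots,\ga_{n-3}$ are all active. Let $X'\to X$ be the double cover branched along $p_k=q$ and $p_k=q'$. By Proposition~\ref{prop.pieces}(3), the smooth variety $Y'=Y\times_XX'$ is the preimage of $Y$ in the extended Springer fiber for $SO_N$. By \eqref{e.fixed}, the normal variety $\tilde Y$ is a double cover of $Y'$ branched along the reduced divisor of $m=x_1x_3\cdots x_{n-3}$. It is therefore given by $w^2=m$.

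The remark after Lemma~\ref{lem.chain} gives a paving of $X'$ by cells $C$ adapted to the divisors $p_i=p_{i+1}$. By Lemma~\ref{lem.BB}, each $Y\times_XC$ is an affine space on which $m$ is either zero or a product of $j\geq0$ distinct coordinates. Its preimage in $\tilde Y$ is an affine space if $m=0$, two affine spaces if $j=0$, and the quotient of an affine space by $\mu_2^{j-1}$ otherwise.
\end{proof}

\subsection{Type $E_6$}\label{ss.E6}

\begin{Thm}\label{thm.E6}
If $G$ is simply connected of type $E_6$, then every $\espr$ has a compatible orbifold paving.
\end{Thm}

\begin{proof}
The orbits which are not Levi-regular are $D_4(a_1)$, $D_5(a_1)$, $E_6(a_1)$ and $E_6(a_3)$. The first three are subregular in $\fm$, so each base is finite or is $M_0/B_0=\PP^1$. In the latter case, the sections of degree $1$ having zeros belong to neighbors of the trivalent node of $\fm$, and each has one zero. These three roots are pairwise orthogonal, so at most two of them lie in the set $\{\ga_1,\ga_3,\ga_5,\ga_6\}$ of type $2A_2$. Corollary~\ref{cor.criterion} therefore applies.

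Let $e$ have type $E_6(a_3)$, and write degrees as $(d_1,d_3,d_4,d_5,d_6;d_2)$. The closed $P$-orbit has degrees $(1,0,1,0,1;0)$. Thus $G_0/B_0=(\PP^1)^3$, with coordinates $a,b,c$ corresponding to the nodes $3,2,5$. The components of $e\in\fg_1$ are a linear form in $a$, a trilinear form, and a linear form in $c$. Since $e$ is generic in $\fg_1$, we may choose coordinates in which their zero sets are $a=1$, the closure of $b=ac$, and $c=1$.

The degrees of any piece are obtained from $(1,0,1,0,1;0)$ by a sequence of simple reflections at nodes of positive degree. A reflection at a node $i$ of degree $1$ replaces the base by the zero set of $x_i$, and the other reflections leave the base unchanged. A base of positive dimension thus involves at most two reflections of the first kind. Reflecting first at node $1$ and then at node $3$ gives an empty base, since the linear form in $a$ is nonzero. Up to the diagram symmetry, the remaining possibilities are
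\[
\begin{array}{lll}
(1,0,1,0,1;0), & (-1,1,1,0,1;0), & (1,1,-1,1,1;1),\\
(-1,1,1,1,-1;0), & (-1,2,-1,1,1;1), & (1,-2,1,1,1;1),\\
(2,-1,0,1,1;1), & (-2,1,0,1,1;1), & (1,1,0,1,1;-1).
\end{array}
\]
The bases are $(\PP^1)^3$, $(\PP^1)^2$, the surface $b=ac$, and disjoint unions of projective lines, and all of these have affine pavings. Only the third and the last entries have active roots.

For the third entry, $X$ is the surface $b=ac$. It is the blowup of $\PP^1\times\PP^1$ at $(a,c)=(0,\infty)$ and $(\infty,0)$. Let $A_i$ and $C_i$ be the strict transforms of $a=i$ and $c=i$. The divisors of $x_1,x_3,x_5,x_6$ are, respectively,
\[
A_1,\qquad C_0+C_\infty,\qquad A_0+A_\infty,\qquad C_1.
\]
The base for the last entry is the divisor of $x_2$, which consists of the two exceptional curves. Each of them meets the four divisors above in a total of two points, so Corollary~\ref{cor.criterion} applies to it.

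It remains to treat the third entry, for which $\tilde Y=Y\times_X\tilde X$. We first pave $\tilde X$. The curve $C_0\cup A_1\cup C_\infty\cup A_\infty$ is a chain of four projective lines. It has an affine paving, and its preimage in $\tilde X$ maps isomorphically onto it. Its complement in $X$ is $\C^2$, with coordinates $b$ and $s=1/(c-b)$. On this complement we may take
\[
x_1=x_3=1,\qquad x_5=b,\qquad x_6=1+(b-1)s.
\]
Adjoining cube roots $\beta$ of $x_5$ and $\gamma$ of $x_6$, we see that the preimage of the complement is $\Sigma/\mu_3$, where
\[
\Sigma=\{(\beta,\gamma,s)\mid\gamma^3-\beta^3=(\beta^3-1)(s-1)\}
\]
and $\mu_3$ acts by scalars on $(\beta,\gamma)$. The six disjoint lines in $\Sigma$ given by $\beta^3=\gamma^3=1$ and $\beta\neq\gamma$ map to two disjoint affine lines in $\Sigma/\mu_3$. The rest of $\Sigma$ is $\C^2$, with coordinates $\beta$ and
\[
z=\frac{\gamma-\beta}{\beta^3-1}=\frac{s-1}{\gamma^2+\gamma\beta+\beta^2},
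\]
and $\mu_3$ acts on it by scalars. So $\tilde X$ is paved by a point, six lines, and $\C^2/\mu_3$.

Since $\dim Y=3$, Lemma~\ref{lem.BB} shows that $\tilde Y$ restricts to a line bundle over each cell. Line bundles on affine spaces and on the normal cone $\C^2/\mu_3$ are trivial, so $\tilde Y$ has an orbifold paving.
\end{proof}

\section{Obstructions}\label{sec.obstructions}

In this section we use the Dynkin grading.

\subsection{Double fibers}
Let $\varepsilon\in Z$ have order two, and let $D\subseteq\cb_e$ be the closed set over which $\varepsilon$ acts trivially. It is described by \eqref{e.fixed}.

\begin{Prop}\label{prop.obstruction}
Let $e$ be even, and let $Y\not\subseteq D$ be a connected component of a piece. Let $t:Y\to\PP^1$ be a surjective morphism such that
\begin{equation}\label{e.three}
t^{-1}\{0,1,\infty\}\subseteq D.
\end{equation}
Assume that one of the following holds:
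\begin{enumerate}
\item[(a)] $t$ is the square of a rational function on $\tilde Y/\varepsilon$;
\item[(b)] the general fiber of $\tilde Y\to\PP^1$ is irreducible.
\end{enumerate}
Then $\espr$ has no compatible orbifold paving. If $t$ extends to a morphism on the closure $\overline Y$ which still satisfies \eqref{e.three}, then $\espr$ has no orbifold paving.
\end{Prop}

\begin{proof}
Let $\cw$ be a connected component of the normal variety $\tilde Y$. It is irreducible and maps onto $Y$. It contains fixed points of $\varepsilon$, so it is $\varepsilon$-stable, and $\varepsilon$ acts on it nontrivially. For the second assertion, replace $\cw$ by its closure, which is an irreducible component of $\espr$ by Proposition~\ref{prop.pieces}(4). In either case, a paving of the kind in question has a cell $C=\C^k/\Gamma$ which is open in $\cw$.

Let $E$ be a prime divisor of $\cw$ which meets $C$ and lies over $0$, $1$ or $\infty$. Since $C$ is normal, the local ring of $\cw$ along $E$ is a discrete valuation ring. The involution $\varepsilon$ acts nontrivially on this ring and trivially on its residue field. Hence every $\varepsilon$-invariant rational function has even order along $E$. The finite map $\C^k\to C$ takes divisors to divisors, so we obtain the following.

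\textit{An $\varepsilon$-invariant rational function on $\cw$ whose zeros and poles lie over $\{0,1,\infty\}$ becomes a square on $\C^k$.}

In case (a), write $t=y^2$. Then $y^3-y=w^2$ for a rational function $w$ on $\C^k$. The pair $(y,w)$ is a nonconstant rational map from $\C^k$ to an elliptic curve, which is impossible.

In case (b), write $t=u^2$ and $t-1=v^2$ on $\C^k$. The projective conic $u^2-v^2=1$ is finite over $\PP^1$, so $(u,v)$ defines a morphism from $\C^k$ to this conic. It is equivariant for a homomorphism $\Gamma\to\{\pm1\}^2$, where the target acts by changing the signs of $u$ and $v$. By (b), the field $\C(t)$ is algebraically closed in $\C(\cw)$, so this homomorphism is surjective. It remains surjective on a Sylow $2$-subgroup of $\Gamma$, and that subgroup has a fixed point in $\C^k$. But $\{\pm1\}^2$ has no fixed point on the conic.
\end{proof}

\subsection{Large spin groups}

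\begin{Thm}\label{thm.bigspin}
Let $G=\Spin_N$ with $N\geq14$. Then some $\espr$ has no compatible orbifold paving. If $N\neq16,17,21$, then some $\espr$ has no orbifold paving.
\end{Thm}

\begin{proof}
Let $\varepsilon$ generate the kernel of $\Spin_N\to SO_N$. We verify the hypotheses of Proposition~\ref{prop.obstruction}, with condition (a), for the following pieces. For $N=14,15,20,25$ we also verify \eqref{e.three} on the closure.
\[
\begin{array}{c|l|l}
N&\text{Jordan type}&\text{word}\\ \hline
14&(7,5,1,1)&(3,2,1,0,2,1,0)\\
15&(7,5,1,1,1)&(3,2,1,0,2,0,1)\\
17&(7,5,3,1,1)&(3,2,1,0,0,-1,2,1)\\ \hline
16&(7,5,3,1)&(2,1,3,0,2,1,0,-1)\\
20&(11,5,3,1)&(2,1,5,4,3,0,2,1,0,-1)\\
25&(13,7,5)&(3,2,6,5,4,1,3,2,1,0,-1,-2)
\end{array}
\]
This suffices, because an example for $N$ gives one for $N+4$. Indeed, if the largest block has size $2m+1$, enlarge it by $4$ and prefix the letters $m+2,m+1$ to the word. On the new piece $F_1$ and $F_2$ are constant, and $x_1$ is nowhere zero. Passing to $F_2^\perp/F_2$ identifies the new piece and its closure with the old ones, and identifies $x_{i+2}$ with $x_i$.

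In each row, $d_i\geq1$ for all odd $i$, and for $N=14$ also $d_6=1$. So no component of the piece lies in $D$. As $j$ decreases to $1$, the nonzero spaces $V_{-j}$ run through a line $\ell$, a plane $\Pi$, and in the last four rows a three-dimensional space $Q$. We read off the bases from \eqref{e.rule}, and define $t$ on the base. We then let $Y$ be a component of the piece on which $t$ is surjective.

To study closures, note that each flag $F$ in $Y$ is the translate of its limit $F^0\in X$ by an element of the unipotent radical of $P$. So if $V_{>j}\subseteq E\subseteq V_{\geq j}$, any inclusion between $F^0_i$ and $E$ also holds for $F_i$.

In the first three rows, the second letter adds $p^{[2]}$ to the flag, for a line $p\subset\Pi$. Thus $F_2=V_3\oplus p^{[2]}$ on all of $\overline Y$. Let $t$ be the coordinate of $p$, normalized so that $t=1$ at $\ell$ and $t=0,\infty$ at the isotropic lines. Then $t$ is a morphism on $\overline Y$, and $x_1=0$ where $t=1$. It remains to consider isotropic $p$, and to check (a).

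\textit{The case $N=14$.} The base $X$ consists of the pairs $(p,q)$, where $q\subset V_0$ is an isotropic line with $q\perp p$. If $p$ is isotropic, then $e^4=0$ on $F_2^\perp/F_2$. So $e$ is not regular in $\mathfrak{so}(F_4^\perp/F_4)=\mathfrak{so}_6$, and $x_5x_6x_7=0$. This proves \eqref{e.three} on $\overline Y$.

On $X$, the sections $x_6$ and $x_7$ vanish when $p$ lies in one or the other of the isotropic planes containing $q$. The fibers of $t$ on $X$ are reduced conics, so the divisor of $x_6x_7$ is the sum of the fibers over $0$ and $\infty$. As $X$ is a smooth projective rational surface, a double cover of it is determined by its branch divisor. Thus $\tilde Y/\varepsilon$, which is obtained by adjoining $\sqrt{x_6x_7}$, is also obtained by adjoining $\sqrt t$. This proves (a).

\textit{The case $N=15$.} The base consists of $p$ and an isotropic flag $q\subset\Lambda$ in $V_0$ with $\Lambda\perp p$. The discriminant of the four-dimensional space $p^\perp\subset V_0$ is $t$, up to squares. This space contains the isotropic plane $\Lambda$, so $t$ is a square on $Y$. On $\overline Y$ we have
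\[
F_7=V_{>0}\oplus\Lambda,\qquad \Lambda\perp p,\qquad V_{\geq2}\oplus p^{[1]}\subseteq F_5.
\]
If $p$ is isotropic then $p\subset\Lambda$. Hence $eF_7^\perp\subseteq V_{\geq2}\oplus p^{[1]}\subseteq F_5$, and $x_7=0$.

\textit{The case $N=17$.} The base consists of $p$, a complete flag $r\subset R$ in $Q$, and an isotropic flag $q\subset\Lambda$ in $V_0$, subject to $p\subset R$, $\Lambda\perp R$ and $r\subset\Lambda$. Thus $r$ is an arbitrary isotropic line in $Q$, and $R=r^\perp\cap Q$ and $p=r^\perp\cap\Pi$. The map $r\mapsto p$ is the double cover branched at $t=0,\infty$, so $t$ is a square on $Y$. If $p$ is isotropic then $p=r$. This is the condition for $x_7$ to vanish on the base, and $x_7$ is pulled back from the base because $d_7=1$.

In the last three rows, put $j=a_2$. The first two letters add $\ell^{[j+1]}$ and $R^{[j]}$ to the graded flag, for a plane $R$ with $\ell\subset R\subset Q$. Let $t$ be the coordinate of $R$, normalized so that $t=1$ at $\Pi$ and $t=0,\infty$ at the two degenerate planes. Since $d_1=1$, we have $x_1=0$ at the points of $Y$ where $t=1$.

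For $N=20$ and $N=25$ we have
\[
\ker e^2\cap V_{\geq j}=V_{\geq j+3}\oplus\ell^{[j+1]}\oplus\ell^{[j]}.
\]
On $Y$ this space contains $F_2$, and $F_4=F_2+V_{\geq j+3}$. It follows that
\[
F_4=V_{\geq j+3}\oplus\ell^{[j+1]}\oplus R^{[j]}.
\]
So $t$ extends to $\overline Y$ in these two cases. If $R=\Pi$, then $e$ has rank one on $F_4$, which forces $x_1x_3=0$. It remains to consider degenerate $R$, and to check (a). We treat $\overline Y$ by taking the closure of the graph of $Y\to X$, so that closed conditions relating $F$ to its limit persist.

\textit{The cases $N=16$ and $N=20$.} Here $x_n=0$ on $\overline Y$, since $d_n=-1$. The base consists of a flag $r\subset R$ in $Q$ and an isotropic flag $q\subset\Lambda$ in $V_0$, with $\Lambda$ in a fixed family, subject to $\ell\subset R$, $q\perp R$ and $r\subset\Lambda$. So it is the conic of isotropic lines $q\subset\ell^\perp$, with $R=q^\perp\cap Q$ and $r=\Lambda\cap Q$. The map $q\mapsto R$ is the double cover branched at $t=0,\infty$, which proves (a). If $R$ is degenerate, then $q$ is its radical, so $r=q$. This is the condition for $x_{n-1}$ to vanish on the base, and $d_{n-1}=1$. Hence \eqref{e.three} holds on $Y$.

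Now let $N=20$ and put $L=V_{\geq2}\oplus r^{[1]}$, a space of dimension $7$. On $\overline Y$ we have $L\subset F_8\subset V_{>0}\oplus q$. The skew-adjoint map induced by $e$ on $L^\perp/L$ has rank two, and its image is $(V_{>0}\oplus r)/L$, where $r$ is placed in degree $0$. If $r=q$, the line $z=F_8/L$ lies in this image. Writing $e$ as a decomposable bivector with one factor in $z$, we see that $ez^\perp\subseteq z$. So $e=0$ on $F_8^\perp/F_8$, and $x_9=0$.

\textit{The case $N=25$.} Here $V_{-2}=V_{-1}=V_0=Q$. The base is the conic of isotropic lines $q\subset Q$, and the flags in $V_{-2}$ and $V_{-1}$ are both $q\subset R=\ell+q$. Again $q\mapsto R$ is the double cover branched at $t=0,\infty$, which proves (a). On $\overline Y$ we have
\[
V_{\geq3}\oplus q^{[2]}\subset F_8\subset V_{\geq2}\oplus R^{[1]},\qquad F_{10}\subset V_{\geq1}\oplus q,\qquad e^2F_{10}^\perp\subseteq F_{10}.
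\]
To see the last condition, note that the successive degrees of the graded flag in $(F^0_{10})^\perp/F^0_{10}$ are $-1,-2,0,2,1$. An operator which preserves this flag and raises degree has square zero.

Put $I=V_{\geq2}\oplus(q^\perp)^{[1]}$ and $K=V_{\geq2}\oplus q^{[1]}$. These spaces have dimensions $9$ and $10$, and $eF_{10}\subseteq I$. Suppose that $R$ is degenerate. Then $R=q^\perp$, so $F_8\subset I$. If $F_9\neq I$, we get $eF_{10}\subseteq F_9\cap I=F_8$. If $F_9=I$, observe that $e^2$ is self-adjoint of rank one on $I^\perp/I$, with image $K/I$. The condition $e^2F_{10}^\perp\subseteq F_{10}$ then forces $F_{10}=K$, and $eK=V_{\geq3}\oplus q^{[2]}\subset F_8$. In both cases $x_9=0$.
\end{proof}

\subsection{Type $E_7$}

\begin{Prop}\label{prop.E7}
If $G$ is simply connected of type $E_7$ and $e$ has type $E_7(a_5)$, then $\espr$ has no compatible orbifold paving.
\end{Prop}

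\begin{proof}
The closed $P$-orbit has $d_4=d_7=1$, and all its other degrees are $0$. Consider the standard parabolic subgroup obtained by omitting node $2$, whose Levi factor has type $A_6$. Its $G_0$-conjugates form a projective line, with coordinate $t$. The image of $e$ in the corresponding Levi factor is an endomorphism
\[
U_0\xrightarrow{\ v\ }U_1\xrightarrow{\ \phi_t\ }U_2
\]
of a graded space with dimensions $1,3,3$, where $\phi_t$ is a pencil of matrices. Since $e$ is generic in $\fg_1$, we may assume that $v=(1,1,1)$ and that $\phi_t=\operatorname{diag}(t_1,t_1-t_0,t_0)$, where $t=t_1/t_0$.

Consider the base formed by the Borel subgroups of these parabolics which correspond to stable graded flags $F$ in $U=U_0\oplus U_1\oplus U_2$ with word $(a_1,\dots,a_7)=(2,1,0,2,1,2,1)$. Its degrees satisfy $d_5=a_4-a_5=1$ and $d_7=a_6-a_7=1$. The quantity $d_2+a_1+a_2+a_3$ is invariant under the Weyl group of $A_6$, and it equals $6$ for the dominant word $(2,2,2,1,1,1,0)$. So $d_2=3$.

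On this base, $F_3$ is spanned by $U_0$, $v$ and $\phi_tv$, and $e$ acts on $U/F_3$ by the map $U_1/\C v\to U_2/\C\phi_tv$ induced by $\phi_t$. For $t=0,1,\infty$ this map has rank one, so $x_5x_7=0$. For all other $t$ it is invertible, and the fiber of the base over $t$ is $\PP^1$. Let $Y$ be the component of the piece which maps onto the $t$-line. Then \eqref{e.three} holds. The cover $\tilde Y$ is given by $w^2=x_2x_5x_7$, where $x_2$ is a linear coordinate on the fibers of $Y$ over its base. So condition (b) of Proposition~\ref{prop.obstruction} holds.
\end{proof}

\subsection{The action of the center}

\begin{Prop}\label{prop.center}
If $G$ is $\Spin_8$, $\Spin_{12}$, or simply connected of type $E_6$, then some $\espr$ has no $Z$-stable compatible orbifold paving.
\end{Prop}

\begin{proof}
For the spin groups, let $e$ be subregular. The closed $P$-orbit is a piece $Y\cong\PP^1$, on which $x_{n-3}$, $x_{n-1}$ and $x_n$ vanish at three distinct points and the other active sections vanish nowhere. By \eqref{e.fixed}, the stabilizers over these points are the three subgroups of order two of $Z\cong\mu_2^2$. So $\tilde Y$ is a connected smooth projective curve with no $Z$-fixed point. A dense cell in it would be an affine line, whose complement is a single point. Such a cell cannot be $Z$-stable.

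For $E_6$, let $Y\to X$ be the last piece treated in the proof of Theorem~\ref{thm.E6}. We use the names $A_i,C_i$ $(i=0,1,\infty)$ also for the preimages of these six curves in $Y$. Suppose that $\tilde Y$ has a $Z$-stable open cell $\tilde O=\C^3/\Gamma$, with image $O\subset Y$. Then $O$ is smooth, affine and $\Z$-acyclic, and has no nonconstant units. The complement of $O$ is thus a union of divisors which are linearly independent in $\Pic Y\cong\Z^4$, so there are at most four of them. Moreover $\Pic O=0$, since this group is finitely generated and is divisible by the Kummer sequence.

Let $H_1,\dots,H_r$ be those of the six divisors which meet $O$, so $r\geq2$. Let $f_i$ be an equation of $H_i$ on $O$. Since $\tilde O\to O$ is ramified to order three along $H_i$, each $f_i$ is a cube on $\C^3$. Let $\hat O$ be the smooth irreducible variety obtained from $O$ by adjoining cube roots of all the $f_i$. The function field of $\tilde O$ is generated by a cube root of a monomial in the $f_i$. Hence $\hat O$ lies between $\C^3$ and $\tilde O$. It is therefore a quotient of $\C^3$ by a subgroup of $\Gamma$, and so it is acyclic.

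Now consider the fixed sets of subgroups of $\mu_3^r$ on $\hat O$, all of which are $\F_3$-acyclic. We conclude that the $H_i$ have a common point, and that no $H_i\cap O$ has a nonconstant unit. The first statement shows that $r=2$, with one $A_i$ and one $C_j$ meeting $O$. Since $A_1$ meets all three $C_j$, and $C_1$ meets all three $A_i$, the second statement shows that neither $A_1$ nor $C_1$ meets $O$. So $\{H_1,H_2\}$ is $\{A_0,C_0\}$ or $\{A_\infty,C_\infty\}$. The remaining four curves form a cycle in $X$, whose preimage must be the whole complement of $O$. The Euler characteristic of $O$ is then $6-4=2$, which contradicts acyclicity.
\end{proof}

\begin{proof}[Proof of Theorem B]
The groups in question are $SL_n$, $Sp_{2n}$, $\Spin_N$, $E_6$ and $E_7$. The existence statements are contained in Theorem A. The nonexistence statements are Theorem~\ref{thm.bigspin} and Propositions~\ref{prop.E7} and~\ref{prop.center}.
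\end{proof}

\subsection{Affine pavings in type $A$}
We close by showing that, in contrast with type $C$, the finite groups in the theorem of \cite{GPR2} cannot be removed by choosing a different paving.

\begin{Prop}\label{prop.typeA}
Let $G=SL_6$ and let $e$ have Jordan type $(4,1,1)$. Then $H^{\mathrm{odd}}(\espr;\F_2)\neq0$. In particular, $\espr$ has no affine paving.
\end{Prop}

\begin{proof}
By \eqref{e.fixed}, the fixed set of $-1\in Z$ is $\tilde D$, where $D=D_1\cup D_3\cup D_5$ and $D_i$ is the zero set of $x_i$. Each $D_i$ is a $\PP^1$-bundle over a fiber of a resolution of the closure of the subregular orbit. This closure is normal \cite{KP}, so $D_i$ is connected.

An intersection of some of the $D_i$ is nonempty exactly when $e$ lies in the closure of the corresponding Richardson orbit. This orbit has type $(4,2)$ for a double intersection and type $(3,3)$ for the triple intersection. So the $D_i$ meet pairwise but have no common point. The Mayer--Vietoris sequence gives $H^1(D;\QQ)\neq0$, and hence $H^1(\tilde D;\QQ)\neq0$.

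In a Jordan basis, the one-parameter subgroup $\operatorname{diag}(s,s,s,s,s^{-1},s^{-3})$ centralizes $e$ and contains $-1$. It acts without fixed points on $\espr\setminus\tilde D$, so $\espr$ and $\tilde D$ have the same Euler characteristic. The sum of the mod $2$ Betti numbers of $\tilde D$ is strictly larger than this number. By Smith's inequality, the same is true for $\espr$.
\end{proof}

\end{document}
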